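\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks, linkcolor=black, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Aut}{Aut}

\title[Vector fields and 1-forms without zeros]{Vector fields and holomorphic 1-forms without zeros on K\"ahler threefolds}
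\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Pietig's classification of the compact K\"ahler threefolds that fiber smoothly over the circle, and hence of Kotschick's conjecture in dimension 3. The torus bundle in the classification is obtained by integrating holomorphic vector fields, which we construct from the Bochner--Kodaira--Nakano identity. We need neither Weierstra\ss{} models nor the earlier classification in the projective case.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The following conjecture goes back to Kotschick \cite{Kot22}.

\begin{conjecture}\label{conj}
For a compact K\"ahler manifold $X$, these two conditions are equivalent:
\begin{enumerate}[label=\textup{(\Alph*)}]
\item some holomorphic 1-form on $X$ vanishes nowhere;
\item some closed real 1-form on $X$ vanishes nowhere.
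\end{enumerate}
\end{conjecture}

Condition (B) says that $X$ fibers smoothly over $S^1$ \cite{Tis70}. Taking real parts gives (A)$\Rightarrow$(B). Schreieder \cite[Thm.~1.2]{Sch21} showed that (B) implies a cohomological condition:
\begin{enumerate}[label=\textup{(\Alph*)}, start=3]
\item \emph{for some holomorphic 1-form $\omega$ on $X$, the complex $(H^\bullet(X',\C),\wedge\tau^*\omega)$ is exact for every finite \'etale cover $\tau\colon X'\to X$.}
\end{enumerate}
In this situation we also say that the pair $(X,\omega)$ satisfies (C). We give a new proof of the following two theorems of Pietig \cite[Thms.~1.2, 1.4, 7.1]{Pie25}.

\begin{theorem}\label{thm:ABC}
Conditions \textup{(A)}, \textup{(B)} and \textup{(C)} are equivalent for every compact K\"ahler manifold of dimension 3.
\end{theorem}

\begin{theorem}\label{thm:main}
Let $X$ be a compact K\"ahler threefold satisfying \textup{(C)}. Then there are morphisms of compact K\"ahler manifolds
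\[
X\longleftarrow X'\stackrel{\sigma}{\longrightarrow}X^{min}\stackrel{p}{\longrightarrow}Z\stackrel{\pi}{\longrightarrow}B,
\]
where $X'\to X$ is finite \'etale, $p$ is smooth, $\pi$ is a holomorphic principal bundle under a positive-dimensional torus, and $B$ does not satisfy \textup{(C)}. They have the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The morphism $\sigma$ is a composition of blow-ups whose centers are elliptic curves with non-constant map to $\Alb(X^{min})$.
\item If $\kappa(X)\geq0$, then $p$ is an isomorphism.
\item If $\kappa(X)=-\infty$, then either
\begin{enumerate}[label=\textup{(\alph*)}]
\item $Z$ is an elliptic curve, and the fibers of $p$ are all $\PP^2$ or are all Hirzebruch surfaces; or
\item $Z$ is a surface and $p$ is a $\PP^1$-bundle.
\end{enumerate}
\item Whenever $(X,\omega)$ satisfies \textup{(C)}, the 1-forms induced by $\omega$ are non-zero on each center in \textup{(i)} and on each fiber of $\pi$.
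\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:ABC}]
Only (C)$\Rightarrow$(A) remains to be shown. Let $(X,\omega)$ satisfy (C). A non-zero holomorphic 1-form on a torus vanishes nowhere. By (iv), the induced form on $Z$ therefore has no zeros, and neither has its pullback to $X^{min}$. At a point of the exceptional divisor of a blow-up, the image of the differential contains the tangent space of the center. So, by (iv) again, none of the blow-ups in $\sigma$ creates a zero. Hence $\omega$ has no zeros on $X'$, nor on $X$.
\end{proof}

For surfaces, the three conditions are equivalent by \cite{Sch21}. Hao and Schreieder \cite{HS21} treated projective threefolds, using Poincar\'e reducibility to split off an abelian variety. Such a splitting can fail in the K\"ahler case, and Pietig constructs the bundle $Z\to B$ from equivariant Weierstra\ss{} models and tautological models instead. Conjecture \ref{conj} is now known to fail in higher dimensions \cite{SW26}, already for fivefolds \cite{CKSW26}.

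We replace both constructions by one statement, valid in every dimension.

\begin{theorem}\label{thm:field}
Let $X$ be a compact K\"ahler manifold with $K_X$ semiample, let $f\colon X\to S$ be its Iitaka fibration, and let $\omega$ be a holomorphic 1-form on $X$. If the class of $\bar\omega$ in $H^1(X,\OO_X)$ does not lie in $f^*H^1(S,\OO_S)$, then $X$ carries a holomorphic vector field $v$ with $\omega(v)=1$.
\end{theorem}

The closest earlier results are the bimeromorphic structure theorems for manifolds that satisfy (A) and have a good minimal model. They are due to Church \cite{Chu24} and Hao, Wang and Zhang \cite{HWZ24} in the projective case, and to Pietig \cite{Pie26} in the K\"ahler case. The last paper also constructs a torus action, even on singular minimal models, by means of relative Albanese maps and Saito's decomposition theorem. The point of Theorem \ref{thm:field} is its proof, which yields $v$ on all of $X$ at once, with no analysis of singular fibers.

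\subsection{Outline of the argument}
As in \cite{HS21} and \cite{Pie25}, the minimal model program reduces the problem to a smooth minimal model or a smooth Mori fiber space (Section \ref{sec:mmp}).

Suppose that $K_X$ is nef, hence semiample. For $m\geq2$, the harmonic $(0,1)$-forms with values in $mK_X$ correspond to the holomorphic $mK_X$-valued vector fields tangent to the fibers of $f$. Given a pluricanonical section $s$, we take the harmonic part of $s\bar\omega$ and divide by $s$. The resulting vector field is independent of $s$, so it has no poles. This gives Theorem \ref{thm:field}. In Sections \ref{sec:two} and \ref{sec:one} we show that (C) implies the hypothesis of that theorem in dimension at most 3. The bundle $Z\to B$ is then the quotient of a suitable finite \'etale cover $Z$ by $\Aut^0(Z)$ (Section \ref{sec:min}). Mori fiber spaces are handled by two computations of Euler characteristics (Section \ref{sec:mfs}).

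Like \cite{Pie25}, we take as given the minimal model program and abundance for K\"ahler threefolds, and Miyaoka's inequality. We also use the theorem of Fujiki and Lieberman on $\Aut^0$. We do not use Kodaira's classification of singular fibers, orbifold covers, flops, or the results of Campana and Peternell on 2-forms. No result of \cite{HS21}, \cite{Pie25} or \cite{Pie26} is assumed. The short arguments that we borrow from the first two are credited and reproved.

\subsection{Conventions and notation}
Manifolds are connected; this loses nothing in Theorem \ref{thm:ABC}, whose conditions can be checked on each component. A threefold is a complex manifold of dimension 3, and a torus is a compact complex torus. A \emph{cover} is a connected finite \'etale cover. Condition (C) passes to covers, and we keep the name of a form after pulling it back. Line bundles are written additively, and $e$ is the topological Euler characteristic.

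If $K_X$ is semiample, the Iitaka fibration is a morphism $f\colon X\to S$ onto a normal projective variety with $f_*\OO_X=\OO_S$. We always fix $m_0\geq2$ and a very ample line bundle $A$ on $S$ with $m_0K_X=f^*A$. Embedding $S\subset\PP^r$ by $|A|$, we set $T_{X/S}:=\ker(df\colon T_X\to f^*T_{\PP^r})$.

\section{Preliminaries}
\subsection{First consequences of condition (C)}
For (i) and (iii) below, compare \cite[Sec.~2]{HS21}.

\begin{lemma}\label{lem:C}
Let $X$ be a compact K\"ahler manifold such that $(X,\omega)$ satisfies \textup{(C)}.
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $\omega\neq0$ and $e(X)=\chi(\OO_X)=0$. In particular, $X$ is not a point, and if $X$ is a curve, then it is elliptic.
\item If $g\colon X\to Y$ is a surjective morphism to a compact K\"ahler manifold and $\omega=g^*\beta$, then $(Y,\beta)$ satisfies \textup{(C)}.
\item If $\omega$ pulls back to zero on a resolution of a prime divisor $D\subset X$, then $[D]^2=0$ in $H^4(X,\C)$.
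\end{enumerate}
\end{lemma}
\begin{proof}
(i) Exactness in degree 0 gives $\omega\neq0$. The complex $(H^\bullet(X,\C),\wedge\omega)$ and its direct summand $(H^{\bullet,0}(X),\wedge\omega)$ are exact, so their Euler characteristics vanish.

(ii) Let $\gamma$ be a K\"ahler class on $X$ and $d=\dim X-\dim Y$. By the projection formula, a positive multiple of $a\mapsto g_*(\gamma^d\wedge a)$ is a left inverse of $g^*$ as a map of complexes. Thus $(H^\bullet(Y,\C),\wedge\beta)$ is a direct summand of an exact complex. For a cover $Y'\to Y$, apply this to a connected component of $X\times_YY'$.

(iii) The projection formula gives $[D]\wedge\omega=0$. Hence $[D]=b\wedge\omega$ for some $b\in H^1(X,\C)$, and this class has square zero.
\end{proof}

\subsection{Construction of vector fields}
In this subsection $X$ is a compact K\"ahler manifold of dimension $n$ with $K_X$ semiample, and $f\colon X\to S$ is its Iitaka fibration.

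\begin{definition}
A holomorphic 1-form $\omega$ on $X$ is \emph{basic} if $[\bar\omega]\in f^*H^1(S,\OO_S)$.
\end{definition}

\begin{remark}\label{rem:basic}
Let $g\colon W\to X$ and $h\colon W\to Y$ be morphisms of compact K\"ahler manifolds such that $f\circ g$ factors through $h$. If $\omega$ is basic, then $[g^*\bar\omega]$ lies in $h^*H^1(Y,\OO_Y)$. By the Hodge decomposition, $g^*\omega=h^*\beta$ for a holomorphic 1-form $\beta$ on $Y$. In particular, $g^*\omega=0$ if $f\circ g$ is constant.
\end{remark}

Fix a K\"ahler form $\gamma$ on $X$. The Fubini--Study metric on $A$ induces a metric on $K_X$ whose curvature form $\theta$ is semipositive, with kernel $\ker(df_x)$ at each point $x$. Contraction $\eta\mapsto\iota_\eta\gamma$ is a bijection from smooth sections of $T_X\otimes mK_X$ to $(0,1)$-forms with values in $mK_X$. We view the latter as $(n,1)$-forms with values in the semipositive bundle $(m-1)K_X$, and define norms and harmonic forms accordingly.

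The next lemma is a case of the computation behind Enoki's injectivity theorem \cite{Eno93} and the hard Lefschetz theorem with semipositive coefficients \cite{Tak95}, \cite{DPS01}.

\begin{lemma}\label{lem:bochner}
Let $m\geq2$. The form $\iota_\eta\gamma$ is harmonic if and only if $\eta$ is holomorphic and $df(\eta)=0$. Hence $\eta\mapsto[\iota_\eta\gamma]$ is an isomorphism
\[
H^0(X,T_{X/S}\otimes mK_X)\stackrel{\sim}{\longrightarrow}H^1(X,mK_X).
\]
\end{lemma}
\begin{proof}
Let $D'$ be the $(1,0)$-part of the Chern connection of $(m-1)K_X$. For the $(n,1)$-form $u=\iota_\eta\gamma$, the Bochner--Kodaira--Nakano identity \cite[Ch.~VII, \S1]{Dem12} reads
\[
\|\dbar u\|^2+\|\dbar^*u\|^2=\|D'^*u\|^2+(m-1)\int_X\langle\theta\wedge\Lambda_\gamma u,u\rangle\,dV.
\]
Under the holomorphic isomorphism $T_X\otimes K_X\cong\Omega_X^{n-1}$, the Hodge dual $*u$ is a non-zero constant multiple of $\eta$. Thus $D'^*u=-{*}\dbar{*}u$ vanishes exactly when $\eta$ is holomorphic. At a given point, choose coordinates with $\gamma=i\sum dz_j\wedge d\bar z_j$ and $\theta=i\sum\lambda_j\,dz_j\wedge d\bar z_j$, and write $\eta=\sum\partial_{z_j}\otimes\eta_j$. The integrand is then a positive multiple of $\sum\lambda_j|\eta_j|^2$. It is non-negative, and it vanishes exactly when $df(\eta)=0$ at that point.
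\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:field}]
For $s\in H^0(X,m_0K_X)$, write the harmonic representative of $[s\bar\omega]\in H^1(X,m_0K_X)$ as $\iota_{\eta_s}\gamma$. By Lemma \ref{lem:bochner}, $\eta_s$ is a holomorphic section of $T_{X/S}\otimes m_0K_X$. If $t$ is another section of $m_0K_X$, then the isomorphism of the lemma for $m=2m_0$ sends both $t\eta_s$ and $s\eta_t$ to $[st\bar\omega]$. Therefore
\[
t\eta_s=s\eta_t.
\]
Since $m_0K_X$ is globally generated, the quotients $\eta_s/s$ glue to a holomorphic vector field $v$ on $X$, and $\eta_s=sv$ for all $s$.

The holomorphic function $\omega(v)$ is constant. Pointwise we have $\langle\iota_v\gamma,\bar\omega\rangle=c\,\omega(v)$ for a universal constant $c\neq0$. As harmonic forms are orthogonal to $\dbar$-exact forms,
\[
\|\iota_{\eta_s}\gamma\|^2=\int_X\langle s\,\iota_v\gamma,s\bar\omega\rangle\,dV=c\,\omega(v)\,\|s\|^2.
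\]
Suppose that $\omega(v)=0$. Then every $s\bar\omega$ is $\dbar$-exact, so $\bar\omega$ is $\dbar$-exact on each set $\{s\neq0\}$. These sets are the preimages of open sets covering $S$. The Leray sequence
\[
0\longrightarrow H^1(S,\OO_S)\longrightarrow H^1(X,\OO_X)\longrightarrow H^0(S,R^1f_*\OO_X)
\]
now shows that $\omega$ is basic, contrary to the hypothesis. Hence $\omega(v)\neq0$, and we rescale $v$.
\end{proof}

\subsection{Torus actions}
Let $X$ be a compact K\"ahler manifold with $\kappa(X)\geq0$. By Fujiki \cite[\S5]{Fuj78} and Lieberman \cite{Lie78}, the group $\Aut^0(X)$ is a torus, and the homomorphism $\Aut^0(X)\to\Alb(X)$ that makes the Albanese map equivariant has finite kernel. The following consequence is classical; see \cite{AMN12} for related structure results.

\begin{proposition}\label{prop:torus}
Let $X$ be a compact K\"ahler manifold with $K_X$ semiample, and let $T=\Aut^0(X)$. Then some cover $Z$ of $X$ is a principal $T$-bundle $\pi\colon Z\to B$ over a compact K\"ahler manifold. Moreover, $K_B$ is semiample, and the Iitaka fibration of $Z$ is the composition of $\pi$ with that of $B$.
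\end{proposition}
\begin{proof}
Write $\Alb(X)=V/H$ and $T=W/\Lambda$, where $W\subset V$ is a subspace and $\Lambda$ has finite index in $H\cap W$. Choose a splitting of lattices $H=(H\cap W)\oplus H'$. The torus $P:=V/(\Lambda\oplus H')$ is a cover of $\Alb(X)$ and contains $T$ as a subtorus. So the diagonal action of $T$ on the cover $Z:=X\times_{\Alb(X)}P$ is free. The quotient map $\pi\colon Z\to B:=Z/T$ is therefore a principal bundle over a compact complex manifold.

If $\gamma$ is a K\"ahler form on $Z$, then the fiber integral of $\gamma^{\dim T+1}$ is a K\"ahler form on $B$. The relative tangent bundle of $\pi$ is trivial, so $K_Z=\pi^*K_B$. Together with $\pi_*\OO_Z=\OO_B$, this gives the last assertion.
\end{proof}

\section{Bimeromorphic reduction}\label{sec:mmp}
We need the minimal model program only for smooth threefolds. In the following statement, abundance is \cite[Thm.~1.1]{CHP16} together with its erratum. The contractions exist by \cite{Mor82}, \cite[Thm.~1.3]{HP16} and \cite[Thm.~1.1]{HP15}. Their description is Mori's \cite[Thms.~3.3, 3.5]{Mor82}; see also \cite[\S1.4]{IP99}, and \cite{Pet98} for the K\"ahler setting.

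\begin{theorem}\label{thm:mmp}
Let $X$ be a compact K\"ahler threefold. If $K_X$ is nef, then it is semiample. Otherwise there is a morphism $f\colon X\to W$ with connected fibers onto a normal compact K\"ahler space such that $-K_X$ is $f$-ample, all contracted curves are numerically proportional, and one of the following holds:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $W$ is a threefold and $f$ is the blow-up of a smooth curve;
\item $f$ contracts a rational surface $D$ with $D^3\neq0$ to a point;
\item $f$ is a conic bundle over a smooth surface;
\item $f$ is a del Pezzo fibration over a smooth curve, $X$ is projective and $b_2(X)=2$; if the general fiber is $\PP^2$, then $f$ is a $\PP^2$-bundle;
\item $W$ is a point.
\end{enumerate}
\end{theorem}

In cases (3)--(5) we have $R^1f_*\OO_X=0$, so every holomorphic 1-form on $X$ comes from $W$. If $X$ satisfies (C), then so does $W$, by Lemma \ref{lem:C}(ii).

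\begin{definition}
A compact K\"ahler threefold $Y$ is a \emph{reduction} of $X$ if some cover of $X$ is obtained from $Y$ by finitely many blow-ups along smooth connected curves.
\end{definition}

Blow-ups commute with \'etale base change, so a reduction of a reduction of $X$ is again a reduction of $X$. Reductions preserve the Kodaira dimension. The rest of this section follows \cite[Sec.~3]{HS21}.

\begin{lemma}\label{lem:blowup}
Let $(X,\omega)$ satisfy \textup{(C)} and let $Y$ be a reduction of $X$. Then the form induced by $\omega$ on $Y$ satisfies \textup{(C)}. The center of each blow-up is an elliptic curve on which the induced form is non-zero.
\end{lemma}
\begin{proof}
We may assume that $X$ is the blow-up of $Y$ along one curve $\Gamma$. Then $\omega$ descends to $Y$, and Lemma \ref{lem:C}(ii) gives the first claim. The decomposition $H^\bullet(X,\C)=H^\bullet(Y,\C)\oplus H^{\bullet-2}(\Gamma,\C)$ is compatible with $\wedge\omega$. Hence $(H^\bullet(\Gamma,\C),\wedge\omega|_\Gamma)$ is exact, which forces $\omega|_\Gamma\neq0$ and $e(\Gamma)=0$.
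\end{proof}

\begin{proposition}\label{prop:mmp}
A compact K\"ahler threefold satisfying \textup{(C)} is obtained by blow-ups along smooth curves from a compact K\"ahler threefold that has nef canonical bundle or is of type \textup{(3)} or \textup{(4)}.
\end{proposition}
\begin{proof}
A smooth rational surface has no non-zero holomorphic 1-forms, so Lemma \ref{lem:C}(iii) excludes type (2). Type (5) is excluded because a point does not satisfy (C). A contraction of type (1) preserves (C) and lowers $b_2$, so we conclude by induction.
\end{proof}

\section{Kodaira dimension at least 2}\label{sec:two}
We begin with the argument of \cite[Cor.~3.3]{HS21}.

\begin{lemma}\label{lem:big}
A compact K\"ahler manifold $X$ of dimension $n\in\{2,3\}$ with $K_X$ nef and big does not satisfy \textup{(C)}.
\end{lemma}
\begin{proof}
Being K\"ahler and Moishezon, $X$ is projective. Miyaoka's inequality \cite[Thm.~1.1]{Miy87} gives $3c_2(X)\cdot K_X^{n-2}\geq K_X^n>0$. The number $c_2(X)\cdot K_X^{n-2}$ equals $e(X)$ if $n=2$ and $-24\chi(\OO_X)$ if $n=3$. Now apply Lemma \ref{lem:C}(i).
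\end{proof}

Let $X$ be a compact K\"ahler threefold with $K_X$ semiample and $\kappa(X)=2$. Its Iitaka fibration $f\colon X\to S$ is a smooth family of genus one curves over a dense Zariski open subset of $S$. Let $X^\circ$ be the preimage of this subset. The sheaf $L:=T_{X/S}$ has rank one and is saturated in $T_X$. It is therefore a line bundle, and a subbundle of $T_X$ outside a set of codimension at least 2.

The section in the next lemma is the classical discriminant. We extend it by an estimate along the fibers, in the spirit of Brunella's work on foliations \cite{Bru06}.

\begin{lemma}\label{lem:disc}
The line bundle $-12L$ has a section $\delta$ without zeros on $X^\circ$.
\end{lemma}
\begin{proof}
Let $y\in X^\circ$ and let $w$ be a non-zero vector tangent to the fiber at $y$. Let $\alpha$ be the holomorphic 1-form on this fiber with $\alpha(w)=1$, and let $\Lambda_w\subset\C$ be its period lattice. Put
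\[
\delta(w):=g_2(\Lambda_w)^3-27g_3(\Lambda_w)^2\neq0,
\]
where $g_2$ and $g_3$ are the Eisenstein series of weights 4 and 6. Periods vary holomorphically and $\delta(\lambda w)=\lambda^{12}\delta(w)$. So $\delta$ is a section of $-12L$ over $X^\circ$.

By the extension theorems of Riemann and Hartogs, it suffices to show that $\delta$ is bounded near each point $x\in X$ at which $L$ is a subbundle. Let $w$ now be a vector field generating $L$ near $x$. Since $w(x)\neq0$, there is an $\varepsilon>0$ such that, for all $y$ near $x$, the integral curve
\[
\varphi_y\colon\{|z|<\varepsilon\}\longrightarrow f^{-1}(f(y)),\qquad\varphi_y(0)=y,
\]
of $w$ is defined and injective. For $y\in X^\circ$, identify the fiber with $\C/\Lambda_{w(y)}$ by integrating $\alpha$ from $y$. Then $\varphi_y$ lifts to a univalent function $\psi$ with $\psi(0)=0$ and $\psi'(0)=1$, whose image injects into $\C/\Lambda_{w(y)}$. By Koebe's quarter theorem, this image contains the disc of radius $\varepsilon/4$ about $0$. Hence distinct points of $\Lambda_{w(y)}$ have distance at least $\varepsilon/4$. This bounds $g_2$ and $g_3$ independently of $y$.
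\end{proof}

\begin{proposition}\label{prop:two}
Let $X$ be a compact K\"ahler threefold with $K_X$ semiample and $\kappa(X)=2$. If $(X,\omega)$ satisfies \textup{(C)}, then $\omega$ is not basic.
\end{proposition}
\begin{proof}
Suppose that $\omega$ is basic. As in \cite[Sec.~5]{HS21}, we exclude contracted divisors and exploit $\chi(\OO_X)=0$.

\smallskip
\emph{Step 1. No prime divisor $D\subset X$ is mapped to a point by $f$.}
For such a divisor, $K_X\cdot[D]=0$. Moreover, $[D]^2=0$ by Remark \ref{rem:basic} and Lemma \ref{lem:C}(iii). Let $\gamma$ be a K\"ahler class. Since $K_X^2\cdot\gamma>0$, the Hodge index theorem says that the form $(a,b)\mapsto a\cdot b\cdot\gamma$ is negative definite on the orthogonal complement of $K_X$ in $H^{1,1}(X,\R)$. Thus $[D]=0$, which is impossible on a compact K\"ahler manifold.

\smallskip
\emph{Step 2. The section $\delta$ has no zeros.}
Otherwise it vanishes on a prime divisor $D$ disjoint from $X^\circ$, and $f(D)$ is a curve by Step 1. The sheaf $G:=f_*L$ is torsion-free, and it has rank one because $L$ is trivial on the smooth fibers. The section $\delta$ induces a non-zero map $G^{\otimes12}\to f_*\OO_X=\OO_S$ whose image vanishes along $f(D)$. A general curve $C\in|A|$ is smooth, lies in the locus where $G$ is invertible, and meets $f(D)$. Hence $\deg G|_C<0$. The restriction sequences for $C$ give
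\[
\chi(S,G\otimes kA)-\chi(S,kA)=k\deg G|_C+\text{const}.
\]
For $m=km_0$ with $k\gg0$, Lemma \ref{lem:bochner} and Serre vanishing now yield
\[
h^1(X,mK_X)=h^0(X,L+mK_X)=h^0(S,G\otimes kA)<h^0(S,kA)=h^0(X,mK_X).
\]
Also $h^3(X,mK_X)=h^0(X,(1-m)K_X)=0$. So $\chi(X,mK_X)>0$. But $K_X^3=0$ and $\chi(\OO_X)=0$, and Riemann--Roch gives the contradiction
\[
\chi(X,mK_X)=\tfrac1{12}m(m-1)(2m-1)K_X^3+(1-2m)\chi(\OO_X)=0.
\]

\smallskip
\emph{Step 3. Conclusion.}
By Step 2, $12L$ is trivial. So $L$ becomes trivial on a cover of $X$, and this cover has a non-zero holomorphic vector field. Proposition \ref{prop:torus} gives a cover $Z$ of $X$ and a bundle $\pi\colon Z\to B$ with $\dim B\leq2$, $K_B$ semiample and $\kappa(B)=2$. Thus $B$ is a surface with $K_B$ nef and big. The morphism $Z\to S$ is defined by pluricanonical sections, so it factors through $\pi$. By Remark \ref{rem:basic}, the form $\omega$ on $Z$ comes from $B$. Then $B$ satisfies (C) by Lemma \ref{lem:C}(ii), contradicting Lemma \ref{lem:big}.
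\end{proof}

\section{Kodaira dimension 1}\label{sec:one}
This case needs no information about the fibers and works in every dimension. The argument is an elementary instance of the generic vanishing approach to zeros of 1-forms; compare \cite{GL87} and \cite{PS14}.

\begin{proposition}\label{prop:one}
Let $X$ be a compact K\"ahler manifold of dimension $n$ with $K_X$ semiample and $\kappa(X)=1$. If $(X,\omega)$ satisfies \textup{(C)}, then $\omega$ is not basic.
\end{proposition}
\begin{proof}
The base of the Iitaka fibration $f\colon X\to S$ is a smooth curve. If $\omega$ is basic, then $\omega=f^*\beta$, and $S$ is elliptic by Lemma \ref{lem:C}. Choose a cover $E\to S$ of degree $m_0$. The pullback of $A$ to $E$ equals $m_0N$ for a line bundle $N$ of positive degree. On $X\times_SE$, the canonical bundle differs from the pullback of $N$ by a torsion line bundle. Trivializing the latter, we obtain a cover $X'$ of $X$ and a surjective morphism $g\colon X'\to E$ with $K_{X'}\cong g^*N$ and $\omega=g^*\beta$.

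Choose $0\neq t\in H^0(E,N)$, and let $\xi:=g^*t$ be the resulting holomorphic $n$-form. As $H^1(E,N)=0$, the form $t\bar\beta$ is $\dbar$-exact, and so is $\xi\wedge\bar\omega$. By Hodge theory and conjugation, $[\bar\xi]\wedge\omega=0$ in $H^{n+1}(X',\C)$. Condition (C) gives $[\bar\xi]\in H^{n-1}(X',\C)\wedge\omega$. This is impossible for a non-zero class of type $(0,n)$.
\end{proof}

\section{Minimal models and surfaces}\label{sec:min}
\begin{theorem}\label{thm:min}
Let $X$ be a compact K\"ahler manifold of dimension at most 3 that satisfies \textup{(C)} and has nef canonical bundle. Then some cover of $X$ is a principal bundle $\pi\colon Z\to B$ under a positive-dimensional torus, where $B$ is a compact K\"ahler manifold with $K_B$ semiample that does not satisfy \textup{(C)}.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:mmp} and the classification of surfaces \cite{BHPV04}, $K_X$ is semiample. By Proposition \ref{prop:torus}, $\dim\Aut^0(X')\leq\dim X$ for every cover $X'$. Replace $X$ by a cover for which this dimension is maximal, and let $T$ and $\pi\colon Z\to B$ be as in that proposition. By maximality, $T=\Aut^0(Z)$. So every holomorphic vector field on $Z$ is tangent to the fibers of $\pi$.

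Suppose that $(B,\beta)$ satisfies (C). Then $\beta$ is not basic. Indeed, for $\kappa(B)=0$ this just says $\beta\neq0$; for $\kappa(B)=1$ it is Proposition \ref{prop:one}; and for $\kappa(B)\geq2$ it follows from Lemma \ref{lem:big} and Proposition \ref{prop:two}. The Iitaka fibrations of $Z$ and $B$ have the same base, and $\pi^*$ is injective on $H^1(B,\OO_B)$. So $\pi^*\beta$ is not basic either. Theorem \ref{thm:field} gives a vector field $v$ on $Z$ with $(\pi^*\beta)(v)=1$. This is absurd, because $v$ is tangent to the fibers of $\pi$.

Thus $B$ does not satisfy (C). Since $Z$ does, $\dim T>0$.
\end{proof}

\begin{corollary}\label{cor:surface}
Let $S$ be a smooth compact K\"ahler surface satisfying \textup{(C)}.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Either $K_S$ is nef, or $S$ is a $\PP^1$-bundle over an elliptic curve.
\item The rational curves on $S$ are smooth and pairwise disjoint.
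\item There is a cover of $S$ whose Albanese map contracts no elliptic curve.
\end{enumerate}
\end{corollary}
\begin{proof}
By Lemma \ref{lem:C}, $S$ has no $(-1)$-curves and is not $\PP^2$. If $K_S$ is not nef, then $S$ is therefore a $\PP^1$-bundle over a curve, which is elliptic by the same lemma. In this case (ii) and (iii) are clear.

If $K_S$ is nef, take $Z\to B$ as in Theorem \ref{thm:min}. Elliptic curves satisfy (C), so $B$ is a point or a curve of genus at least 2. Every rational or elliptic curve in $Z$ thus lies in an orbit of the torus. The orbits map finitely to $\Alb(Z)$, which gives (iii). They contain no rational curves, so neither $Z$ nor $S$ does.
\end{proof}

\section{Mori fiber spaces}\label{sec:mfs}
The Mori fiber spaces satisfying (C) were described in \cite[Sec.~8]{HS21} in the projective case. The idea of trivializing their monodromy and then contracting further is taken from \cite[Sec.~7]{Pie25}.

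\begin{proposition}\label{prop:conic}
Let $f\colon Y\to S$ be of type \textup{(3)} in Theorem \ref{thm:mmp}, and suppose that $Y$ satisfies \textup{(C)}. Then some reduction of $Y$ is a $\PP^1$-bundle over a cover of $S$.
\end{proposition}
\begin{proof}
Let $\Delta\subset S$ be the discriminant curve. We recall the local structure of a conic bundle with smooth total space \cite[Ch.~I]{Bea77}. The fibers over singular points of $\Delta$ are double lines. Over a small neighborhood $U$ of a smooth point of $\Delta$, the threefold $Y$ is
\begin{equation}\label{eq:conic}
\{xy=tz^2\}\subset\PP^2\times U,
\end{equation}
where $t$ is a reduced equation of $\Delta$. Hence $e(Y)=2e(S)+e(\Delta_{\mathrm{reg}})$. Both $Y$ and $S$ satisfy (C), so $e(\Delta_{\mathrm{reg}})=0$.

Over a connected component $\Gamma$ of $\Delta_{\mathrm{reg}}$, the lines in the fibers form an \'etale double covering. This covering is connected. Otherwise one family of lines would sweep out a divisor that has degree 1 on the other lines and degree 0 on a general fiber, although these curves are numerically proportional. So $\Gamma$ is not simply connected, and $e(\Gamma)\leq0$. It follows that $e(\Gamma)=0$ for all $\Gamma$, that is, $\Gamma$ is an elliptic curve or $\C^*$. In particular, all components of $\Delta$ through a singular point of $\Delta$ are rational. By Corollary \ref{cor:surface}(ii), there is no such point. Thus $\Delta$ is a disjoint union of elliptic curves.

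After base change to the cover in Corollary \ref{cor:surface}(iii), the lattice $H_1(\Gamma,\Z)$ injects into $H:=H_1(S,\Z)/\text{torsion}$ for each component $\Gamma$ of $\Delta$. Choose $k>0$ such that $H_1(\Gamma,\Z)\cap kH\subset2H_1(\Gamma,\Z)$ for all $\Gamma$. After a further base change to the cover defined by $kH$, all the double coverings are trivial.

Now choose one of the two families of lines over each component of $\Delta$. In the model \eqref{eq:conic}, we may take it to be $\{t=x=0\}$. This is the exceptional divisor of the morphism to $\PP^1\times U$ given by $[x:z]=[tz:y]$, which is the blow-up of $\{[0:1]\}\times\{t=0\}$. These local contractions are determined by their fibers, so they glue. They exhibit our cover of $Y$ as the blow-up of a $\PP^1$-bundle along disjoint smooth curves. The $\PP^1$-bundle is projective over a compact K\"ahler surface, hence K\"ahler.
\end{proof}

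\begin{proposition}\label{prop:dP}
Let $f\colon Y\to E$ be of type \textup{(4)} in Theorem \ref{thm:mmp}, and suppose that $Y$ satisfies \textup{(C)}. Then some reduction of $Y$ is of type \textup{(3)} or is a $\PP^2$-bundle over an elliptic curve.
\end{proposition}
\begin{proof}
The curve $E$ satisfies (C), so it is elliptic and $f$ is the Albanese map. We use induction on $b_2(F)$, where $F$ is a general fiber. If $b_2(F)=1$, then $F=\PP^2$ and $f$ is a $\PP^2$-bundle. Assume that $b_2(F)\geq2$.

From $b_1(Y)=b_2(Y)=2$ and $e(Y)=0$ we get $b_3(Y)=2$. Let $j\colon U\hookrightarrow E$ be the set of regular values of $f$. Write $R^2f_*\Q|_U=\Q\oplus V$, where $V$ is the orthogonal complement of the canonical class. The natural map $R^2f_*\Q\to\Q\oplus j_*V$ is an isomorphism outside a finite set, so it is surjective on $H^1$. Since $E$ is a curve, $H^1(E,R^2f_*\Q)$ survives in the Leray spectral sequence. Therefore
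\[
2=b_3(Y)\geq h^1(E,R^2f_*\Q)\geq2+h^1(E,j_*V).
\]
So $h^1(E,j_*V)=0$. Using $e(E)=0$, we obtain
\[
0\leq\chi(E,j_*V)=-\sum_{q\in E\setminus U}\operatorname{rank}(M_q-1),
\]
where $M_q$ is the local monodromy of $V$ at $q$. Hence all $M_q$ are trivial, and the monodromy on $H^2(F,\Z)$ factors through $\pi_1(E)$. It is finite, because it fixes $K_F$ and acts by isometries on the negative definite lattice $K_F^\perp$. Thus it becomes trivial on a cover $E'\to E$.

Put $Y':=Y\times_EE'$. By the global invariant cycle theorem \cite[Thm.~4.24]{Voi03}, the restriction $H^2(Y',\Q)\to H^2(F,\Q)$ is surjective. It kills the class of a fiber, so $b_2(Y')\geq3$. Let $Y'\to Y''$ be the sequence of blow-ups given by Proposition \ref{prop:mmp}. As $\kappa(Y'')=-\infty$, the threefold $Y''$ is of type (3) or (4). In the first case we are done.

In the second case $b_2(Y'')=2$, so at least one blow-up occurs. The del Pezzo fibration of $Y''$ is its Albanese map, so $Y'\to Y''$ is a morphism over $E'$. The centers dominate $E'$ by Lemma \ref{lem:blowup}. Hence the general fiber of $Y''\to E'$ has smaller $b_2$ than $F$, and the induction hypothesis applies.
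\end{proof}

\section{Main result}
\begin{proof}[Proof of Theorem \ref{thm:main}]
We construct $X^{min}$ as a reduction of $X$. Lemma \ref{lem:blowup} then gives (i) and the assertion about the centers in (iv). It also shows that all reductions of $X$ satisfy (C). We start with the reduction $Y$ from Proposition \ref{prop:mmp}.

If $\kappa(X)\geq0$, then $Y$ is not uniruled, so $K_Y$ is nef. We take $X^{min}=Z\to B$ from Theorem \ref{thm:min}. This gives (ii).

If $\kappa(X)=-\infty$, then $Y$ is of type (3) or (4). By Propositions \ref{prop:dP} and \ref{prop:conic}, some reduction of $X$ is a $\PP^2$-bundle over an elliptic curve, or a $\PP^1$-bundle over a compact K\"ahler surface $S$ satisfying (C). The first possibility gives (iii)(a), with $B$ a point. For the second we use Corollary \ref{cor:surface}(i). If $S$ is a $\PP^1$-bundle over an elliptic curve $Z$, then the threefold is smooth over $Z$ and its fibers are $\PP^1$-bundles over $\PP^1$. This is again (iii)(a). If $K_S$ is nef, we pull the $\PP^1$-bundle back to the cover $Z$ of $S$ given by Theorem \ref{thm:min}, and obtain (iii)(b).

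Finally, let $(X,\omega)$ satisfy (C). The fibers of $p$ are points or rational varieties, so the induced form on $X^{min}$ is the pullback of a form $\omega_Z$ on $Z$. The pair $(Z,\omega_Z)$ satisfies (C) by Lemma \ref{lem:C}(ii). For each vector field $v$ coming from the torus action, the function $\omega_Z(v)$ is constant. So if $\omega_Z$ restricted to zero on one fiber of $\pi$, it would do so on all of them. Being closed, it would descend to $B$, and $B$ would satisfy (C) by Lemma \ref{lem:C}(ii). This contradiction proves (iv).
\end{proof}

\begin{remark}
The proof also shows that $K_B$ is semiample, and that $\kappa(B)=\kappa(X)$ if $\kappa(X)\geq0$. In particular, if $B$ is a curve, its genus is at least 2. As in the proof given in \cite{Pie25}, the isomorphism type of the Hirzebruch surfaces in (iii)(a) may vary from fiber to fiber.
\end{remark}

\end{document}
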